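\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathcal E}
\newcommand{\uk}{\underline{k}}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}[1]{{\sf Sym}\,#1}
\newcommand{\aut}[1]{{\sf Aut}\,#1}
\newcommand{\cent}[2]{{\mathbb C}_{#1}(#2)}
\newcommand{\norm}[2]{{\mathbb N}_{#1}(#2)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Diagonal actions and blow-up decompositions]{Diagonal actions and blow-up decompositions of arbitrary quasiprimitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baddeley, Praeger and Schneider showed that a finite quasiprimitive group of diagonal type can lie in a wreath product in product action only as a blow-up. We prove this for every quasiprimitive group in which a point stabiliser of a non-abelian normal subgroup is subdirect in some direct decomposition, and we list all the Cartesian decompositions that such a group preserves. The direct factors need not be finite or simple, and there may be infinitely many factors and infinitely many partitions. The main tool is a description, in terms of trees, of the Cartesian decompositions preserved by $T^k$ in its diagonal action. For $k\geq4$ this description is valid if and only if $\Hom(T,Z(T))=1$.
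\end{abstract}

\maketitle

\section{Introduction}

A basic question about a permutation group is which larger groups contain it, and wreath products in product action are among the most important overgroups to look for. For finite primitive groups the question was answered by Praeger~\cite{prae}, using the blow-up construction of Kov\'acs~\cite{kov}. Baddeley and Praeger~\cite{bp} went on to treat finite {\em quasiprimitive} groups, that is, groups without non-trivial intransitive normal subgroups. Embeddings into wreath products in product action are best studied through the Cartesian decompositions that a group preserves.

The work in~\cite{bp} depends on a theorem in four parts, proved by Baddeley, Praeger and Schneider in~\cite[Theorem~6.1]{bps} for finite groups and homogeneous Cartesian decompositions. Parts~(a) and~(b) say that quasiprimitivity passes from a blow-up to its components and, outside the affine case, back again. Part~(c) says that a group of simple diagonal type preserves no non-trivial decomposition. Part~(d) says that, for a group of compound diagonal type, every invariant decomposition is a blow-up with components of diagonal type. The last two parts are derived from~\cite{transcs}, which uses the classification of finite simple groups.

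Praeger and Schneider~\cite{uniform} later extended part~(c) to infinite groups, without using the classification. They also showed that compound diagonal type is equivalent, among groups of diagonal type, to the existence of an embedding \cite[Theorems~1.1 and~4.1]{uniform}. Their monograph~\cite{book} develops the surrounding theory for possibly infinite groups. In~\cite{uniform} the socle is a direct product of finitely many simple groups, and the decompositions consist of finitely many partitions. Infinite quasiprimitive groups are more varied than this. Bailey, Cameron, Praeger and Schneider~\cite{bcps} studied diagonal groups over an arbitrary group $T$, and found that they are primitive whenever $T$ is non-abelian and characteristically simple. Such a $T$ may even be locally nilpotent.

The purpose of this paper is to prove all four parts with no finiteness, simplicity or homogeneity hypothesis; see Theorem~\ref{main}. The substance lies in parts~(c) and~(d). We assume only that the quasiprimitive group $G$ has a non-abelian normal subgroup $M$ such that a point stabiliser $M_\omega$ is subdirect in some direct decomposition of $M$. We show that every $G$-invariant Cartesian decomposition, of finite or infinite index, is then a blow-up with quasiprimitive components of the same kind. Moreover, these decompositions correspond bijectively to the $G_\omega$-invariant direct decompositions of $M_\omega$. Part~(b) extends as it stands. Part~(a) does not, and we give the exact condition under which it holds.

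The main tool, Theorem~\ref{trees}, does not involve quasiprimitivity, and it appears to be new even for finite groups. It describes, by means of trees on $k$ vertices, the Cartesian decompositions preserved by $T^k$ acting on the cosets of its diagonal subgroup, whenever $\Hom(T,Z(T))=1$. For $k\geq4$ this hypothesis is also necessary. Forests already occur in this subject in~\cite{uniform}, where they record how the strips in a factorisation overlap. Since $T$ need not be simple, we obtain our trees in another way, from the centralisers of regular subgroups. We do not use the classification of finite simple groups.

The paper is organised as follows. Section~\ref{sec:diag} determines the structure of the quasiprimitive groups described above. Section~\ref{sec:cart} introduces Cartesian decompositions of arbitrary index. Section~\ref{sec:blow} compares a blow-up with its components, and Section~\ref{sec:trees} classifies the decompositions preserved by a diagonal action. Theorem~\ref{main} is stated and proved in Section~\ref{sec:main}.

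Groups and sets may be infinite, and maps act on the right. Direct products of groups are restricted, and a {\em direct decomposition} of a group is a set of non-trivial subgroups of which it is the direct product. The socle $\soc G$ is the subgroup generated by the minimal normal subgroups of $G$. We write $\uk=\{1,\ldots,k\}$. We use freely that the centraliser in $\sym\Omega$ of a transitive group $M$ is semiregular and isomorphic to $\norm M{M_\omega}/M_\omega$, and that the centraliser of a right regular representation is the left regular representation; see~\cite[Section~4.2]{dm}.

\section{Quasiprimitive groups of generalised diagonal type}\label{sec:diag}

We start with some facts about direct decompositions. They are classical (see~\cite{baer} for the role of the centre), but the proofs are short. The hypothesis holds for centreless groups and for perfect groups.

\begin{lemma}\label{direct}
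Let $T$ be a group such that $\Hom(T,Z(T))=1$.
\begin{itemize}
\item[(a)] Let $\alpha_\lambda$ be endomorphisms of $T$ whose images commute pairwise. Suppose, for each $t\in T$, that almost all the $t\alpha_\lambda$ are trivial and that $t=\prod_\lambda t\alpha_\lambda$. Then $T$ is the direct product of the $T\alpha_\lambda$, and the $\alpha_\lambda$ are the projections.
\item[(b)] If $T=\prod_\lambda A_\lambda=\prod_\mu B_\mu$ are direct decompositions, then $A_\lambda=\prod_\mu(A_\lambda\cap B_\mu)$ for each $\lambda$.
\item[(c)] No non-trivial direct factor of $T$ is nilpotent.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\lambda\neq\mu$ and $t\in T\alpha_\lambda$. The element $t$ and the $t\alpha_\nu$ with $\nu\neq\mu$ centralise $T\alpha_\mu$, and hence so does $t\alpha_\mu$. As $t\alpha_\mu$ also centralises the other images, it lies in $Z(T)$. Thus $\alpha_\lambda\alpha_\mu$ is trivial. So $\alpha_\lambda$ is the identity on its own image and is trivial on the others.

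(b) Let $\alpha_\lambda$ and $\beta_\mu$ be the projections, and let $\nu\neq\lambda$. An element $a\in A_\lambda$ centralises $A_\nu$, and therefore so does its component $a\beta_\mu$. Hence $a\beta_\mu\alpha_\nu\in Z(A_\nu)\leq Z(T)$. Thus $\alpha_\lambda\beta_\mu\alpha_\nu$ is trivial, and $A_\lambda\beta_\mu\leq A_\lambda$ for all $\mu$.

(c) A non-trivial nilpotent group $A$ has a non-trivial homomorphism to $Z(A)$. Take the identity if $A$ is abelian, and otherwise $a\mapsto[a,z]$ with $z\in Z_2(A)\setminus Z(A)$.
\end{proof}

Let $T$ be a non-trivial group and let $k\geq2$ be an integer. For $t\in T$ and $J\subseteq\uk$, let $t[J]\in T^k$ have entry $t$ in the positions in $J$ and entry $1$ elsewhere. We write $t[i]$ for $t[\{i\}]$, and use the same notation for subgroups of $T$. The {\em diagonal action} of $M=T^k$ is its action on the set $\Omega$ of right cosets of $D=T[\uk]$. For each $h\in\uk$ the subgroup $\widehat T_h=T[\uk\setminus\{h\}]$ is regular. The normaliser of $D$ is $DZ(M)$, and so
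\begin{equation}\label{centr}
\cent{\sym\Omega}{M}\cong Z(T)^{k-1}.
\end{equation}
If $Z(T)=1$ then the action is faithful.

We say that a quasiprimitive group $G\leq\sym\Omega$ has {\em generalised diagonal type} if it has a non-abelian normal subgroup $M$ with a direct decomposition $M=\prod_{i\in I}T_i$ such that a point stabiliser $M_\omega$ projects onto every $T_i$. Nothing is assumed about the set $I$ or the groups $T_i$, and $G$ need not permute the $T_i$. The next result takes the place of Scott's Lemma~\cite{scott}, and like the usual proof of that lemma it considers elements of minimal support.

\begin{theorem}\label{structure}
Let $G$ be a quasiprimitive group of generalised diagonal type, with $M$ as above.
\begin{itemize}
\item[(a)] There are a non-trivial centreless group $T$ and an integer $k\geq2$ such that $M$ is permutationally isomorphic to $T^k$ in its diagonal action.
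\item[(b)] $M=\soc G$. Either $M$ is a minimal normal subgroup of $G$, or $k=2$ and $M$ is the product of two regular minimal normal subgroups.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Set $D=M_\omega$, and let $\sigma_i:M\to T_i$ be the projections. If $Z(M)\neq1$ then $Z(M)$ is transitive, which forces $M$ to be abelian. Hence $Z(M)=1$.

Let $k$ be the least size of the support of a non-trivial element of $D$. For a $k$-subset $J$ of $I$, let $W_J$ be the normal subgroup of $D$ formed by the elements with support in $J$. If $j\in J$ then $\sigma_j$ is injective on $W_J$, and $W_{J,j}=W_J\sigma_j$ is normal in $D\sigma_j=T_j$. As $D$ is core-free in $M$, we have $k\geq2$. For $J\neq J'$ the elements of $[W_J,W_{J'}]$ have support in $J\cap J'$, and so are trivial. Hence the subgroups $W_{J,j}$, for distinct pairs $(J,j)$, commute. Let $Y$ be generated by all the $W_J$, and $R$ by all the $W_{J,j}$. Then $Y\leq R\trianglelefteq M$.

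We claim that $R$ is transitive and $\cent GR=1$. Fix $J$ with $W_J\neq1$, and let $W=[W_J,D,\ldots,D]$, with $k$ copies of $D$. For $j\in J$ we have $W\sigma_j=[W_{J,j},T_j,\ldots,T_j]$, which is non-trivial because $Z(T_j)=1$. Let $g\in G_\omega$ and $j\in J$. By Lemma~\ref{direct}(b), $T_j=\prod_i(T_j\cap T_i^g)$, and so $D$ is generated by its normal subgroups
$$
D_{j,i}=\{d\in D\mid d\sigma_j\in T_i^g\},\qquad i\in I.
$$
Thus, for $V\trianglelefteq D$, the group $[V,D]$ is generated by the normal subgroups $[V,D_{j,i}]$, and $[V,D_{j,i}]\leq V\cap D_{j,i}$. Applying this once for each $j\in J$, we find that $W$ is generated by subgroups of the groups $W_J\cap\bigcap_{j\in J}D_{j,i(j)}$, where $j\mapsto i(j)$ runs over the maps $J\to I$. Each of these groups lies in $D$ and in a product of at most $k$ of the $T_i^g$, and hence it lies in $Y^g$. Therefore $Y_0=\bigcap_{g\in G_\omega}Y^g$ contains $W$ and is non-trivial. Since $G=G_\omega M$, the normal closure $R_0$ of $Y_0$ in $M$ is normal in $G$, and $R_0\leq R$. The group $R_0$ is transitive, and it is not regular. Thus its centraliser in $G$ is an intransitive normal subgroup, and so is trivial. This proves the claim.

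In particular $Z(R)=1$, and so $R$ is the direct product of the $W_{J,j}$. Suppose that $d=tr\in D$, where $t\in T_i$ for some $i$ and $r\in R$. We show that $d\in Y$. For each $J$ choose $j\in J\setminus\{i\}$, and let $w_J\in W_J$ be such that $w_J\sigma_j$ is the $W_{J,j}$-component of $r$. Almost all the $w_J$ are trivial. The element $dw_J^{-1}$ of $D$ centralises $W_{J,j}$. Since $\sigma_j$ is injective on $W_J$, it centralises $W_J$, and hence it centralises $W_{J,j'}$ for all $j'\in J$. Thus $d(\prod_Jw_J)^{-1}$ centralises $R$, and so $d=\prod_Jw_J\in Y$.

As $R$ is transitive, for every $t\in T_i$ there is an $r\in R$ with $tr\in D$, and it follows that $t\in R$. Hence $M=R$. Taking $t=1$ now gives $D=Y$. Finally, number the elements of each $J$ from $1$ to $k$, and let $M_a$ be the product of the $W_{J,j}$ for which $j$ is the $a$-th element of $J$. Then $M=M_1\times\cdots\times M_k$, and $D=\prod_JW_J$ projects isomorphically onto each $M_a$. This proves~(a), with $T\cong D$.

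(b) Identify $M$ with $T^k$. Suppose that $L$ is a normal subgroup of $G$ with $1<L<M$. Replacing $L$ by $[L,M]$, we may assume that $L=\prod_iL_i[i]$ with $L_i\trianglelefteq T$. Let $Q=\bigcap_iL_i$, so that $Q\neq T$. The subgroup $L\cap D=Q[\uk]$ is normalised by $G_\omega$, and so its normal closure in $G$ lies in the intransitive group $Q^k$. Hence $Q=1$. Since $M=DL$, the natural map $T\to\prod_iT/L_i$ is therefore an isomorphism. Thus $T=Q_1\times\cdots\times Q_k$, where $L_i=\prod_{j\neq i}Q_j$.

It follows that $M=L\times C$, where $C=\prod_iQ_i[i]=\cent ML$ is a non-trivial normal subgroup of $G$. As $C$ is transitive, $Q_iQ_j=T$ whenever $i\neq j$, and this forces $k=2$. The commuting transitive groups $L$ and $C$ are regular, and so they are minimal normal subgroups of $G$. Thus $M\leq\soc G$ in every case. Equality holds because $\cent GM=1$, by~\eqref{centr}.
\end{proof}

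In the notation of~\cite{bps}, the finite groups of generalised diagonal type are therefore those of types {\sc HS}, {\sc HC}, {\sc Sd} and {\sc Cd}.

\begin{example}
The diagonal group $D(T,k-1)$ of~\cite{bcps} is generated by $T^k$ in its diagonal action, together with the permutations induced by $\aut T$ and by the symmetric group on the $k$ positions. It is shown in~\cite{bcps} that this group is primitive if $k\geq3$ and $T$ is non-abelian and characteristically simple. It then has generalised diagonal type. We may take $T$ to be a direct product of infinitely many copies of ${\sf A}_5$. We may also take a McLain group~\cite[Section~12.1]{rob}, in which case the socle is locally nilpotent and has no non-abelian simple subgroup.
\end{example}

\section{Cartesian decompositions of arbitrary index}\label{sec:cart}

Let $\E$ be a non-empty set of partitions of $\Omega$, each with at least two parts. The part of $\Gamma\in\E$ containing a point is the {\em $\Gamma$-coordinate} of that point. We call $\E$ a {\em Cartesian decomposition} if the following hold.
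\begin{itemize}
\item[(C1)] A point is determined by its coordinates.
\item[(C2)] If any one coordinate of a point is changed arbitrarily, then the result is again the family of coordinates of a point.
\end{itemize}
For finite $\E$ this is the usual definition. The cardinal $|\E|$ is the {\em index}, and $\E$ is {\em non-trivial} if its index is at least~$2$.

Let $\dist(\alpha,\beta)$ be the number of coordinates in which the points $\alpha$ and $\beta$ differ. Being at finite distance is an equivalence relation, and we call its classes {\em sheets}. The decomposition is {\em restricted} if there is only one sheet. Thus decompositions of finite index are restricted. For infinite $\Delta$, the natural decomposition of a full Cartesian power $\Gamma^\Delta$ is not.

A Cartesian decomposition $\E$ is {\em $G$-invariant} if $G$ permutes its members, and {\em transitive} if $G$ permutes them transitively. For $\Gamma\in\E$, the {\em component} $G^\Gamma$ is the group induced on $\Gamma$ by its stabiliser $G_\Gamma$. For $g\in G_\Gamma$, let $g^\Gamma$ be the permutation of $\Omega$ that acts as $g$ on the $\Gamma$-coordinate and fixes all other coordinates. In this way we also regard $G^\Gamma$ as a subgroup of $\sym\Omega$.

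The following definitions are those of~\cite{bps}. For a transitive group $M$, the decomposition $\E$ is {\em $M$-normal} if $M$ stabilises each $\Gamma\in\E$ and is the direct product of the $M^\Gamma$. It is a {\em blow-up decomposition} for $G$ if it is transitive and is $M$-normal for a transitive normal subgroup $M$ of $G$ such that $M^\Gamma=\soc(G^\Gamma)$ for all $\Gamma\in\E$.

The next lemma concerns permutations that move all points of a sheet through the same distance. For binary alphabets a similar condition occurs in coding theory; compare~\cite{rp}.

\begin{lemma}\label{displace}
Let $\E$ be a Cartesian decomposition and $\Sigma$ a sheet. Suppose that a permutation $t$ preserves $\E$ and $\Sigma$, and centralises a group that preserves $\E$ and has $\Sigma$ as an orbit.
\begin{itemize}
\item[(a)] If $\Gamma\in\E$ and $\Gamma t\neq\Gamma$, then $|\Gamma|=2$ and $\Gamma t^2=\Gamma$.
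\item[(b)] For all but finitely many $\Gamma\in\E$, every part of $\Gamma$ is fixed by $t$.
\end{itemize}
\end{lemma}
\begin{proof}
By hypothesis, $\dist(\alpha,\alpha t)$ has the same finite value $n$ for all $\alpha\in\Sigma$. Suppose that $\Gamma t\neq\Gamma$, and let $\alpha\in\Sigma$ have $\Gamma$-coordinate $\gamma$. Let $a\in\Gamma$ be the image under $t$ of the $\Gamma t^{-1}$-coordinate of $\alpha$, and let $b\in\Gamma$ be the image under $t^{-1}$ of its $\Gamma t$-coordinate. Then $\alpha$ and $\alpha t$ differ at $\Gamma$ if and only if $\gamma\neq a$, and they differ at $\Gamma t$ if and only if $\gamma\neq b$. Varying $\gamma$ alone affects neither $a$, nor $b$, nor the comparison at any other partition. As the distance is constant, we must have $a\neq b$ and $\Gamma=\{a,b\}$. If $\Gamma t\neq\Gamma t^{-1}$, then we could choose $\alpha$ with $a=b$. This proves~(a).

The argument also shows that $\alpha$ and $\alpha t$ differ at exactly one of $\Gamma$ and $\Gamma t$. So $t$ moves at most $2n$ partitions. If $t$ stabilised $n+1$ partitions and moved a part of each, then a point of $\Sigma$ lying in all these parts would be moved through a distance greater than $n$. This proves~(b).
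\end{proof}

\begin{corollary}\label{restricted}
Every Cartesian decomposition preserved by a quasiprimitive group $G$ of generalised diagonal type is restricted.
\end{corollary}
\begin{proof}
Write $M=\soc G=T^k$ and $M_\omega=D$, as in Theorem~\ref{structure}. The sheets form a $G$-invariant partition. Let $\Sigma$ be the sheet containing $\omega$, and let $K\geq D$ be its stabiliser in $M$. Choose a non-trivial $u\in K$ whose support $J\subseteq\uk$ is as small as possible, let $j\in J$, and set $X=K\cap\widehat T_j$. Then $K=DX$, and so $X$ is transitive on $\Sigma$. For $x\in X$, the commutator $[u,x]$ lies in $K$ and has support in $J\setminus\{j\}$, so it is trivial. By Lemma~\ref{displace}(b), $u$ moves every point of $\Omega$ through a finite distance. Hence the kernel of $G$ on the set of sheets is non-trivial, and so it is transitive.
\end{proof}

\section{Components of blow-up decompositions}\label{sec:blow}

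The arguments in this section are adapted from~\cite{kov} and~\cite[Section~4]{bps}; see also the treatment of blow-ups in~\cite{book}. The point that needs care is that a normal subgroup need not contain a minimal one.

Throughout the section, $\E$ is a transitive $G$-invariant Cartesian decomposition which is $M$-normal for a transitive normal subgroup $M$ of $G$. Fix $\Gamma\in\E$, and set $H=G^\Gamma$ and $S=M^\Gamma$. If $L\trianglelefteq H$ and $L\leq S$, let $L^*$ be the normal closure of $L$ in $G$. It is the direct product of one conjugate of $L$ in each $M^{\Gamma'}$, for $\Gamma'\in\E$. Hence $L^*\cap S=L$, and $L^*$ is transitive on $\Omega$ if and only if $L$ is transitive on $\Gamma$. Further,
\begin{equation}\label{meet}
\text{if $Z(S)=1$, $\ 1\neq N\trianglelefteq G$ and $N\leq M$, then $1\neq N\cap S\trianglelefteq H$.}
\end{equation}
Indeed, $N^\Gamma\neq1$ since $\E$ is transitive, and $[N^\Gamma,S]=[N,S]\leq N\cap S$. Note also that an element centralising $M$ stabilises every member of $\E$.

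\begin{lemma}\label{updown}
\begin{itemize}
\item[(a)] If $G$ is quasiprimitive, then every non-trivial normal subgroup of $H$ contained in $S$ is transitive. If also $\cent HS\leq S$, then $H$ is quasiprimitive.
\item[(b)] If $H$ is quasiprimitive and $\cent HS=1$, then $G$ is quasiprimitive.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The first assertion follows by considering $L^*$. If $\cent HS\leq S$, then every non-trivial normal subgroup of $H$ meets $S$ non-trivially.

(b) An element of $\cent GM$ acts trivially on every member of $\E$, and so $\cent GM=1$. Thus a non-trivial normal subgroup of $G$ meets $M$ non-trivially. By~\eqref{meet} it contains $L^*$ for some non-trivial $L\trianglelefteq H$, and so it is transitive.
\end{proof}

\begin{theorem}\label{blowup}
Suppose that $S=\soc H$, so that $\E$ is a blow-up decomposition.
\begin{itemize}
\item[(a)] Let $G$ be quasiprimitive. Then $L\mapsto L^*$ is a bijection from the minimal normal subgroups of $H$ to those of $G$, and $\soc G=M$. The group $H$ is quasiprimitive if and only if $\cent HS\leq S$. This condition holds if every non-trivial normal subgroup of $H$ contains a minimal one.
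\item[(b)] If $H$ is quasiprimitive and $S$ is non-abelian, then $G$ is quasiprimitive.
\end{itemize}
\end{theorem}
\begin{proof}
We use the following observation: if a transitive normal subgroup $C$ of $H$ centralises a transitive minimal normal subgroup $L$, then $C$ is a minimal normal subgroup. To see this, identify $\Gamma$ with $L$, so that $L$ acts by right multiplication and $C$ by left multiplication. If $C_0\leq C$ is normal in $H$, then the $C_0$-orbit of $1$ is a normal subgroup of $L$ that is invariant under the stabiliser of $1$ in $H$. Hence it is $1$ or $L$, and $C_0$ is $1$ or $C$.

(a) By Lemma~\ref{updown}(a), the minimal normal subgroups of $H$ are transitive. If $S$ is abelian, then $S$ and $M$ are regular and self-centralising. They are then the unique minimal normal subgroups of $H$ and $G$ respectively, and all the assertions follow. So let $S$ be non-abelian. Then $Z(S)=1$, as otherwise $Z(S)$ would be transitive.

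If $L$ is a minimal normal subgroup of $H$, then $L^*$ is a minimal normal subgroup of $G$, by~\eqref{meet}. Conversely, let $N$ be a minimal normal subgroup of $G$. If $N\cap M=1$, then $N^\Gamma$ is a transitive normal subgroup of $H$ centralising $S$. By the observation it lies in $S$, contrary to $Z(S)=1$. Hence $N\leq M$. By~\eqref{meet}, $N\cap S$ does not centralise $S$, and so it contains a minimal normal subgroup $L$ of $H$. Thus $N=L^*$. This gives the bijection, and shows that $\soc G=M$.

Let $C=\cent HS$. If $C\leq S$, then $H$ is quasiprimitive by Lemma~\ref{updown}(a). As $C\cap S=1$, the group $C$ contains no minimal normal subgroup of $H$. By the observation, $C$ is therefore intransitive. So $C=1$ if $H$ is quasiprimitive, and also if every non-trivial normal subgroup of $H$ contains a minimal one.

(b) If $\cent HS\neq1$, then it is transitive, and by the observation it lies in $S$. Then $S$ has a transitive centre, and so is abelian. Hence $\cent HS=1$, and Lemma~\ref{updown}(b) applies.
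\end{proof}

For infinite groups the condition $\cent HS\leq S$ in part~(a) can fail, even when the index is~$2$.

\begin{example}\label{counter}
Let $S$ be the simple group ${\sf PSL}_2(\mathbb Q(x))$. Let $a\in\aut S$ be conjugation by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $b$ be induced by the field automorphism $x\mapsto x+1$. Then $\langle a,b\rangle\cong\mathbb Z^2$. The automorphism $a^mb^n$ is inner only if $n=0$, since inner automorphisms preserve the square of the trace.

Let $P\leq\aut{(S^2)}$ be generated by $(a,b)$ and the interchange of the two factors, and let $G=S^2\rtimes P$ act on $S^2$ as a subgroup of the holomorph. The elements of $P$ fixing both factors are the pairs $(a^mb^n,a^nb^m)$, and only the identity among them is inner. So $S^2$ is a transitive minimal normal subgroup with trivial centraliser in $G$, and $G$ is quasiprimitive.

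A component for the natural decomposition of $S^2$ is $H=S\rtimes\langle a,b\rangle$. Here $\cent HS$ is infinite cyclic, and so it is intransitive and contains no minimal normal subgroup of $H$. Thus $\soc H=S$ and the decomposition is a blow-up, but $H$ is not quasiprimitive.
\end{example}

\section{Cartesian decompositions preserved by diagonal actions}\label{sec:trees}

In this section $T$ is a non-trivial group, $k\geq2$, and $M=T^k$ acts on the set $\Omega$ of right cosets of $D=T[\uk]$. Let $\omega$ be the point $D$.

We first construct some $M$-invariant decompositions. Take a direct decomposition $T=\prod_cU_c$. For $i,j\in\uk$, define a function $f_{c,i,j}:\Omega\to U_c$ by letting its value at $Dx$ be the $U_c$-component of $x_i^{-1}x_j$. An element $y\in M$ acts on the values of this function by
\begin{equation}\label{act}
u\mapsto y_{i,c}^{-1}\,u\,y_{j,c},
\end{equation}
where $y_{i,c}$ is the $U_c$-component of $y_i$.

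For each $c$ choose a tree $\tau_c$ with vertex set $\uk$, and attach the function $f_{c,i,j}$ to the edge $\{i,j\}$ of $\tau_c$, where $i<j$. These edge functions determine a point of $\Omega$, and their values may be prescribed arbitrarily provided that almost all of them are trivial. Now colour the edges of all the trees in any way. Each colour that is used defines a partition of $\Omega$, in which two points lie in the same part if all edge functions of that colour agree on them. These partitions form a restricted Cartesian decomposition, and $M$ stabilises each of them. We call such a decomposition {\em arboreal}, and we identify each colour with its partition.

Suppose that every tree is monochromatic, and let $T_\Gamma$ be the product of the $U_c$ for which $\tau_c$ has colour $\Gamma$. Then the parts of $\Gamma$ are the orbits of $\prod_{\Gamma'\neq\Gamma}(T_{\Gamma'})^k$. We then say that the decomposition is {\em induced} by the direct decomposition $T=\prod_\Gamma T_\Gamma$. It is $M$-normal, and $M^\Gamma$ is induced by $(T_\Gamma)^k$ in its diagonal action.

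For finite non-abelian characteristically simple groups and homogeneous decompositions, the next lemma is a case of~\cite[Theorem~1.1]{ds}.

\begin{lemma}\label{base}
If $\Hom(T,Z(T))=1$ and $\E$ is a restricted $M$-invariant Cartesian decomposition, then $M$ stabilises every member of $\E$.
\end{lemma}
\begin{proof}
Since $T[h]$ centralises the transitive group $\widehat T_h$, Lemma~\ref{displace} applies to its elements. So each $T[h]$ induces on $\E$ a group of exponent at most~$2$, and $M$ induces an abelian group on $\E$. Suppose that $\E_0$ is an $M$-orbit on $\E$ of size greater than~$1$. Some element of some $T[h]$ moves a member of $\E_0$, and therefore moves all of them. By Lemma~\ref{displace}, $\E_0$ is finite and its members have two parts each.

Write $\Omega=X\times Y$, where $X$ records the coordinates in $\E_0$ and $Y$ records the others. Then $M$ acts on each factor, and $|X|=2^{|\E_0|}$. The group induced by $T[h]$ on $X$ has a transitive centraliser, so it is semiregular and hence is a $2$-group. Thus $M$ induces a non-trivial finite $2$-group on $X$, and in particular $T$ has a quotient of order~$2$. A central involution of this $2$-group, extended to act trivially on $Y$, centralises $M$. By~\eqref{centr}, $Z(T)$ contains an involution. Hence $\Hom(T,Z(T))\neq1$, a contradiction.
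\end{proof}

\begin{theorem}\label{trees}
If $\Hom(T,Z(T))=1$, then the restricted $M$-invariant Cartesian decompositions of $\Omega$ are precisely the arboreal ones. If $\Hom(T,Z(T))\neq1$ and $k\geq4$, then $M$ preserves a Cartesian decomposition of index $k-1$ that is not arboreal.
\end{theorem}
\begin{proof}
Assume first that $\Hom(T,Z(T))=1$, and let $\E$ be a restricted $M$-invariant Cartesian decomposition. By Lemma~\ref{base}, the permutation $y^\Gamma$ is defined for all $y\in M$ and $\Gamma\in\E$.

\smallskip
{\em Step 1: the direct decomposition of $T$.}
Fix $h\in\uk$. Every point can be written uniquely as $Dx$ with $x\in\widehat T_h$. For $a\in\widehat T_h$, let $\lambda(a)$ be the permutation $Dx\mapsto Da^{-1}x$, where $x\in\widehat T_h$. Then $\lambda$ is an isomorphism from $\widehat T_h$ onto the centraliser of $\widehat T_h$ in $\sym\Omega$, and $t[h]$ acts as $\lambda(t[\uk\setminus\{h\}])$ for $t\in T$.

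For each $\Gamma\in\E$, the permutation $t[h]^\Gamma$ also centralises $\widehat T_h$, as can be checked on each coordinate. Hence $t[h]^\Gamma=\lambda(a)$ for a unique $a\in\widehat T_h$. For $j\neq h$, the map $\alpha^\Gamma_{hj}:t\mapsto a_j$ is an endomorphism of $T$. The permutations $t[h]^\Gamma$ and $s[h]^{\Gamma'}$ commute when $\Gamma\neq\Gamma'$. Also $t[h]$ acts as $\prod_\Gamma t[h]^\Gamma$, and this product is finite by Lemma~\ref{displace}(b). So, by Lemma~\ref{direct}(a), for fixed $h$ and $j$ the maps $\alpha^\Gamma_{hj}$ are the projections of a direct product $T=\prod_\Gamma T\alpha^\Gamma_{hj}$.

There are finitely many pairs $(h,j)$, and so by Lemma~\ref{direct}(b) these direct products have a common refinement $T=\prod_cU_c$ with all $U_c\neq1$. Set
$$
J(c,h,\Gamma)=\{j\in\uk\setminus\{h\}\mid U_c\leq T\alpha^\Gamma_{hj}\}.
$$
Then
\begin{equation}\label{move}
(Dx)\,u[h]^\Gamma=D\,u[J(c,h,\Gamma)]^{-1}x\qquad\text{for all $u\in U_c$ and $x\in\widehat T_h$.}
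\end{equation}

\smallskip
{\em Step 2: functions of a single coordinate.}
Fix $c$. For $\Gamma\in\E$ and $i,j\in\uk$, write $i\sim_\Gamma j$ if none of the sets $J(c,h,\Gamma')$, with $h\in\uk$ and $\Gamma'\neq\Gamma$, contains exactly one of $i$ and $j$. This is an equivalence relation. We claim that, if $i\sim_\Gamma j$, then $f_{c,i,j}$ depends only on the $\Gamma$-coordinate.

Let $\Gamma'\neq\Gamma$. By~\eqref{move}, $f_{c,i,j}$ is unchanged by $u[h]^{\Gamma'}$ for $u\in U_c$, because the entries $x_i$ and $x_j$ are multiplied on the left by the same element. It is also unchanged for $u\in U_{c'}$ with $c'\neq c$, because then the $U_c$-components are not affected. Thus $f_{c,i,j}$ is invariant under $M^{\Gamma'}$. As $M^{\Gamma'}$ is transitive on $\Gamma'$ and $\E$ is restricted, the groups $M^{\Gamma'}$ with $\Gamma'\neq\Gamma$ generate a group that is transitive on each part of $\Gamma$. The claim follows.

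\smallskip
{\em Step 3: the trees.}
Join distinct $i,j\in\uk$ by an edge if $i\sim_\Gamma j$ for some $\Gamma$. We show that this graph is connected. Let $A$ be a connected component. By Lemma~\ref{direct}(c), there is a non-trivial commutator $g=[u_1,\ldots,u_k]$ with $u_1,\ldots,u_k\in U_c$.

Fix $\Gamma\in\E$, and let $K\geq D$ be the stabiliser in $M$ of the $\Gamma$-coordinate of $\omega$. Taking $x=1$ in~\eqref{move} shows that $U_c[J]\leq K$ whenever $J=J(c,h,\Gamma')$ with $\Gamma'\neq\Gamma$. As $D\leq K$, the same holds for the complements of these sets and for $J=\uk$. Every $\sim_\Gamma$-class $B$ is an intersection $J_1\cap\cdots\cap J_k$ of sets of these kinds, since one set suffices to exclude each element outside $B$. Therefore
$$
g[B]=\bigl[u_1[J_1],\ldots,u_k[J_k]\bigr]\in K.
$$
Since $A$ is a union of $\sim_\Gamma$-classes, $g[A]\in K$. This is true for every $\Gamma$, and so $g[A]$ fixes $\omega$. Thus $g[A]\in D$, and $A=\uk$.

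Choose a spanning tree $\tau_c$ of this graph, and give each of its edges $\{i,j\}$ a colour $\Gamma$ such that $i\sim_\Gamma j$. Do this for every $c$.

\smallskip
{\em Step 4: the partitions.}
By Step~2, the edge functions of colour $\Gamma$ are constant on the parts of $\Gamma$. Conversely, suppose that they all agree on two points $\alpha$ and $\beta$. Let $\alpha'$ be obtained from $\alpha$ by replacing its $\Gamma$-coordinate with that of $\beta$. By Step~2, the edge functions of every colour agree on $\alpha$ and $\alpha'$. Hence $\alpha=\alpha'$, and so $\alpha$ and $\beta$ lie in the same part of $\Gamma$. Thus $\Gamma$ is the partition defined by its colour, and $\E$ is arboreal.

\smallskip
{\em Step 5: necessity of the hypothesis.}
Let $k\geq4$, and let $\varphi:T\to Z(T)$ be a non-trivial homomorphism. Consider the $k-1$ functions that send $Dx$ to $x_1^{-1}x_j$, for $j\neq1,4$, and to
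$$
z(x)=x_1^{-1}x_4\cdot(x_1^{-1}x_2x_1^{-1}x_3)\varphi.
$$
Together they form a bijection $\Omega\to T^{k-1}$. As $\varphi$ has central image, $M$ permutes the fibres of each function. So the fibres give an $M$-invariant Cartesian decomposition.

Suppose that it is arboreal. Choose $c$ with $U_c\varphi\neq1$, and let $F$ be the forest on $\uk$ formed by the edges of $\tau_c$ that have the colour corresponding to $z$. Let $K=\{x\in M\mid z(x)=1\}$. Then $K\cap(U_c)^k$ consists of the tuples that are constant on the connected components of $F$, and the $U_c$-component of every element of $K$ is such a tuple. Since $K$ contains $T[j]$ for $j>4$, these vertices are isolated in $F$. Since $K$ projects onto the first three factors of $M$, the vertices $1$, $2$, $3$ lie in different connected components. Neither $U_c[2]$ nor $U_c[3]$ lies in $K$, and so neither $2$ nor $3$ is isolated. Hence both are adjacent to $4$, which is a contradiction.
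\end{proof}

We record two consequences, which apply in particular to finite centreless groups and to finite perfect groups.

\begin{corollary}
Suppose that $\Hom(T,Z(T))=1$ and that $T$ is directly indecomposable. Then every restricted $M$-invariant Cartesian decomposition has index at most $k-1$, and exactly $k^{k-2}$ of them have index $k-1$.
\end{corollary}
\begin{proof}
There is a single tree, and the index is the number of colours. The partition defined by one edge $\{i,j\}$ determines that edge, since the stabiliser of the part containing $\omega$ is $\{x\mid x_i=x_j\}$. Now use Cayley's formula for the number of trees on $\uk$.
\end{proof}

\begin{corollary}
Suppose that $\Hom(T,Z(T))=1$, and let $X\leq{\sf S}_k$ be transitive, acting on $\Omega$ by permuting the $k$ positions. The restricted Cartesian decompositions preserved by both $M$ and $X$ are precisely those induced by direct decompositions of $T$. In particular, $D(T,k-1)$ preserves a non-trivial restricted Cartesian decomposition if and only if $T$ has an $\aut T$-invariant direct decomposition with at least two factors.
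\end{corollary}
\begin{proof}
Induced decompositions are clearly preserved by $X$. Conversely, an invariant decomposition is arboreal. By~\eqref{act}, the number of colours at the vertex $i$ of $\tau_c$ is the number of partitions on which $U_c[i]$ acts non-trivially. As $X$ conjugates the $U_c[i]$ transitively, this number does not depend on $i$. It equals $1$ at a leaf, and so $\tau_c$ is monochromatic. For the last assertion, note that an induced decomposition determines its factors: $T_\Gamma$ consists of those $t$ for which $t[1]$ acts trivially on every partition other than $\Gamma$.
\end{proof}

We do not classify the decompositions when $\Hom(T,Z(T))\neq1$. By Theorem~\ref{structure}, that case does not occur for quasiprimitive groups of generalised diagonal type.

\section{Inclusions of arbitrary quasiprimitive groups}\label{sec:main}

We can now prove the extension of~\cite[Theorem~6.1]{bps} announced in the introduction.

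\begin{theorem}\label{main}
Let $G$ be a permutation group on an arbitrary set $\Omega$, let $\E$ be a $G$-invariant Cartesian decomposition of $\Omega$ of arbitrary index, and let $\Gamma_0\in\E$ and $\omega\in\Omega$.
\begin{itemize}
\item[(a)] Suppose that $\E$ is a blow-up decomposition and $G$ is quasiprimitive. Then $\soc G=\prod_{\Gamma\in\E}\soc(G^\Gamma)$, and $G^{\Gamma_0}$ is quasiprimitive if and only if its socle contains its own centraliser in $G^{\Gamma_0}$. This condition always holds for finite groups, but it can fail for infinite ones.
\item[(b)] Suppose that $\E$ is a blow-up decomposition and $G^{\Gamma_0}$ is quasiprimitive with non-abelian socle. Then $G$ is quasiprimitive and $\soc G=\prod_{\Gamma\in\E}\soc(G^\Gamma)$.
\item[(c)] Suppose that $G$ is quasiprimitive of generalised diagonal type, with socle $M$. Then $\E\mapsto\{M_\omega\cap M^\Gamma\mid\Gamma\in\E\}$ is a bijection from the $G$-invariant Cartesian decompositions of $\Omega$ to the $G_\omega$-invariant direct decompositions of $M_\omega$. In particular, if $M_\omega$ is directly indecomposable, then $G$ preserves no non-trivial Cartesian decomposition.
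\item[(d)] Suppose that $G$ is quasiprimitive of generalised diagonal type. Then $\E$ is a restricted blow-up decomposition. The component $G^{\Gamma_0}$ is quasiprimitive of generalised diagonal type, and it has the same number of minimal normal subgroups as $G$.
\end{itemize}
\end{theorem}
\begin{proof}
Parts~(a) and~(b) follow from Theorem~\ref{blowup} and Example~\ref{counter}.

We prove~(d) next. By Theorem~\ref{structure}, we may take $M=\soc G$ to be $T^k$ in its diagonal action, with $Z(T)=1$ and $M_\omega=D$. By Corollary~\ref{restricted} and Theorem~\ref{trees}, $\E$ is restricted and arboreal. Let the $U_c$ and the coloured trees $\tau_c$ be as in Section~\ref{sec:trees}. Then $M$ is the direct product of the centreless groups $U_c[i]$. Call a pair $(c,i)$ {\em pure} if all edges of $\tau_c$ at $i$ have the same colour.

Since $Z(U_c)=1$, it follows from~\eqref{act} that $y\in M$ acts trivially on $\Gamma$ if and only if $y_{i,c}=1$ whenever $i$ lies on an edge of $\tau_c$ of colour $\Gamma$. Let $R$ be generated by the elements of $M$ that act non-trivially on at most one member of $\E$. Then $R$ is the product of the $U_c[i]$ over the pure pairs, and $\cent MR$ is the product over the remaining pairs. Both subgroups are normal in $G$.

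Choose any $c$, and let $i$ and $j$ be two leaves of $\tau_c$. The pairs $(c,i)$ and $(c,j)$ are pure, and so $\cent MR$ leaves the non-constant function $f_{c,i,j}$ unchanged. Thus $\cent MR$ is intransitive, and hence it is trivial. So every pair is pure, and every tree is monochromatic.

Therefore $\E$ is induced by a direct decomposition $T=\prod_\Gamma T_\Gamma$. It is $M$-normal, and $M^\Gamma=(T_\Gamma)^k$ has its diagonal action on $\Gamma$. The product of the $M^\Gamma$ over a $G$-orbit on $\E$ is normal in $G$, and so is transitive on $\Omega$. Hence $G$ is transitive on $\E$. By~\eqref{centr}, $M^\Gamma$ has trivial centraliser in $\sym\Gamma$, and so $G^\Gamma$ is quasiprimitive by Lemma~\ref{updown}(a). Its normal subgroup $M^\Gamma$ shows that it has generalised diagonal type, and Theorem~\ref{structure}(b) gives $M^\Gamma=\soc(G^\Gamma)$. Thus $\E$ is a blow-up decomposition. The assertion about minimal normal subgroups follows from Theorem~\ref{blowup}(a).

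It remains to prove~(c). With the notation above, $D\cap M^\Gamma=T_\Gamma[\uk]$. These subgroups form a $G_\omega$-invariant direct decomposition of $D$, and they determine $\E$. Conversely, let $T=\prod_\lambda T_\lambda$ be a direct decomposition such that $G_\omega$ permutes the subgroups $D_\lambda=T_\lambda[\uk]$. As $Z(T)=1$, we have
$$
\cent M{D_\lambda}=\prod_{\mu\neq\lambda}(T_\mu)^k.
$$
These normal subgroups of $M$ are permuted by $G_\omega$, and hence by $G=G_\omega M$. So their orbit partitions are permuted by $G$. These partitions form the Cartesian decomposition induced by $T=\prod_\lambda T_\lambda$, and the map in~(c) sends it to the set of the $D_\lambda$.
\end{proof}

For finite $\Omega$ we recover~\cite[Theorem~6.1]{bps}. Indeed, a finite quasiprimitive group has abelian socle exactly when it has type {\sc HA}. In type {\sc Sd} the group $M_\omega$ is simple, so~(c) applies. In type {\sc Cd} there is a unique minimal normal subgroup, so by~(d) the components have type {\sc Sd} or {\sc Cd}. Part~(c) also contains~\cite[Theorems~1.1 and~4.1]{uniform}. Finally, by~(d), no quasiprimitive group of generalised diagonal type lies in a wreath product acting in product action on a full Cartesian power $\Gamma^\Delta$ with $|\Gamma|\geq2$ and $\Delta$ infinite.

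\end{document}
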